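\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\MGL}{\mathrm{MGL}}
\newcommand{\KGL}{\mathrm{KGL}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Pro}{\mathbf P}
\newcommand{\DD}{\mathbf D}
\newcommand{\one}{\mathbf 1}
\newcommand{\OO}{\mathcal O}
\newcommand{\K}{\mathcal K}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\on}{\ \mathrm{on}\ }
\newcommand{\colim}{\operatorname{colim}}
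\let\minus=\smallsetminus

\begin{document}

\title{Equivariant algebraic cobordism and the $K$-theory of quotient stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We recover equivariant algebraic $K$-theory from genuine equivariant algebraic cobordism. Let $k$ be a field or $\ZZ$, let $G$ be a flat affine group scheme of finite type over $k$, and let $R(G)$ be its representation ring. Let $X$ be a derived scheme with $G$-action which is quasi-affine over the projective space of a representation. Suppose that $X$ is regular Noetherian, or that $[X/G]$ has finite cohomological dimension. For every quasi-compact invariant open subset $U$ we construct a natural isomorphism of graded rings
\[
\MGL_G^{*}(X,U)\otimes_{\MGL_G^0(k)}R(G)\ \xrightarrow{\ \cong\ }\ K^G_{-*}(X\on X\minus U).
\]
The group need not be commutative or reductive. Homotopy invariance is not imposed, so the right hand side is non-connective Thomason--Trobaugh $K$-theory even for singular $X$. We also give generators for the kernel of $\MGL_G^0(k)\to R(G)$. For the trivial group one obtains the Conner--Floyd theorems of Panin--Pimenov--R\"ondigs and of Annala--Hoyois--Iwasa.
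\end{abstract}

\section{Introduction}

We reach the isomorphism in two stages. The first is an isomorphism
\begin{equation}\label{eq:first}
\bar\varphi\colon \MGL_G^*(C)\otimes_{\MGL_G^0(k)}R(G)\to \KGL_G^*(C)
\end{equation}
for every finite presheaf of spectra $C$ on $G$-schemes. Here $\KGL_G$ arises from $K$-theory by forcing excision and Thom isomorphisms. For classical schemes this stage needs no assumption on singularities or stabilizers. The second stage is to observe that nothing has to be forced if $X$ is regular or $[X/G]$ has finite cohomological dimension. The outcome is Theorem~\ref{Main}. It covers, for instance, every quasi-compact quasi-separated stack over $\mathbb Q$ with affine stabilizers and the resolution property.

Panin, Pimenov and R\"ondigs \cite{PPR} proved the algebraic form of the theorem of Conner and Floyd \cite{CF} for smooth varieties over a field. It was extended to more general base schemes in \cite{SO,GS}. Annala, Hoyois and Iwasa \cite{AHI} removed homotopy invariance and treated all quasi-compact quasi-separated derived schemes. None of these results involves a group. In topology the equivariant theorem is due to Okonek \cite{Ok} for abelian groups and to Costenoble \cite{Co} for compact Lie groups. The closest algebraic result known to us is due to Liu \cite{Liu}. It concerns $K_0$ of smooth varieties with an action of a diagonalizable group in characteristic zero, and a cobordism theory defined by cycles.

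Homotopy invariant cobordism spectra for linearly reductive groups were introduced by Khan and Ravi \cite{KR}, building on Hoyois \cite{Ho1}; see \cite{AP} for computations with abelian groups. In our generality a definition has to be supplied. We take the Thom space $T$ of the universal vector bundle and force excision and the Thom isomorphisms. Proposition~\ref{Comparison} shows that this gives back the spectra of Voevodsky and of Annala--Hoyois--Iwasa, and the algebraic form of tom Dieck's spectrum, in their respective settings.

To prove that (\ref{eq:first}) is bijective we compute the cohomology represented by the smash product of cobordism and $K$-theory in two ways. This is a familiar device in topology, and it requires the smash product to be flat over both factors. There are two obstacles. First, vector bundles on a stack are not locally trivial, so the usual proof of the projective bundle formula is unavailable. We prove the formula after inverting certain cobordism classes which become $1$ in $R(G)$. The use of flag varieties for such a purpose goes back to Atiyah \cite{At}. Second, exact sequences of vector bundles do not split locally, so the usual Grassmannian model of $K$-theory is unavailable too. We replace it by deforming Waldhausen's construction over the projective line.

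\section{Recollection}

We work with $\infty$-categories, and commutative algebras are $E_\infty$-algebras. Let $k$ be a field or $\ZZ$, and $G$ a flat affine group scheme of finite type over $k$. Morphisms, subschemes, vector bundles and sections are always equivariant. The letter $W$ denotes a representation, that is, a vector bundle on $\Spec(k)$, and also its pull-backs. We write $\Pro(V)$ for the bundle of lines in $V$, and $V(m)=V\otimes\OO(m)$.

\subsection{Equivariant $K$-theory}

\begin{definition}
A \emph{$G$-scheme} is a derived $k$-scheme $X$ with $G$-action such that
\begin{itemize}
\item[(a)] there is a quasi-affine morphism $X\to\Pro(W_0)$ for some representation $W_0$;
\item[(b)] $X$ is classical, or $[X/G]$ has finite cohomological dimension for quasi-coherent sheaves.
\end{itemize}
It is \emph{admissible} if it is regular Noetherian or $[X/G]$ has finite cohomological dimension.
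\end{definition}

The cohomological dimension is finite if $G$ is linearly reductive or $X$ lies over $\mathbb Q$. By the theorem of Totaro and Gross \cite{Gr}, every classical quasi-compact quasi-separated stack with affine stabilizers and the resolution property has the form $[X/\mathrm{GL}_n]$ with $X$ quasi-affine.

\begin{lemma}\label{Resolution}
Let $X$ be a $G$-scheme and $Q$ a connective quasi-coherent complex on $[X/G]$. Suppose that $Q$ is bounded or that the cohomological dimension is finite. Then the images of the maps $W(-m)\to Q$, $m\geq0$, generate $\pi_0Q$. If $\pi_0Q$ is of finite type, one such map suffices.
\end{lemma}

\begin{proof}
Let $f\colon[X/G]\to BG$ be the projection. By (a), the sections in the $G$-modules $\pi_0f_*Q(m)$ generate $\pi_0Q$. Every $G$-module is a sum of images of representations \cite{Se}. If $Q$ is bounded, there are finitely many successive obstructions to lifting a map $W\to\pi_0f_*Q(m)$ to $f_*Q(m)$. They lie in the groups $\mathrm{Ext}_G^{i+1}(W,\pi_if_*Q(m))$, $i\geq1$. Each is a Yoneda extension, so it vanishes on some representation surjecting onto $W$. This settles the bounded case. If the cohomological dimension is $d<\infty$, every map $W(-m)\to\tau_{\leq d}Q$ lifts to $Q$. Finally $m$ may always be increased, since $\OO(-m)$ is a quotient of $W_0^\vee(-m-1)$.
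\end{proof}

Consequently a projective bundle over a $G$-scheme $Y$, or a blow-up of $Y$ in a quasi-smooth centre, embeds in some $Y\times\Pro(W)$ and satisfies (a). A smooth morphism of $G$-schemes can be pulled back along any morphism of $G$-schemes.

Let $K(X)$ be the non-connective $K$-theory spectrum of perfect complexes on $[X/G]$. Its homotopy groups are $K^G_*(X)$, and $K_0^G(k)=R(G)$. Complexes with support in $Z$ define $K(X\on Z)$. Let $\Fil_n(X)$ be the space of vector bundles filtered by subbundles $V_1\subset\dots\subset V_n$. Thus $\Fil_\bullet$ is Waldhausen's construction, and $\Fil_1=\Vect$.

\begin{proposition}\label{KFacts}
\begin{itemize}
\item[(i)] $K$ satisfies the projective bundle formula and takes quasi-smooth blow-up squares to cartesian squares.
\item[(ii)] $\Omega^\infty K(X)\simeq\Omega|\Fil_\bullet(X)|$ for every $G$-scheme $X$.
\item[(iii)] If $X$ is admissible and $U=X\minus Z$ is quasi-compact open, then $K(X\on Z)$ is the fibre of $K(X)\to K(U)$, and $K$ takes Nisnevich squares over $X$ to cartesian squares.
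\item[(iv)] If $X$ is regular Noetherian, then $K(X\on Z)$ is the $K$-theory of equivariant coherent sheaves on $Z$, and $K(X)$ is invariant under torsors for vector bundles.
\end{itemize}
\end{proposition}

\begin{proof}
Part (i) holds for all derived algebraic stacks \cite{Kh1}.

For (ii), take a perfect complex $Q$ and kill its lowest homotopy sheaves one at a time by Lemma~\ref{Resolution}. This gives a fibre sequence $Q'\to Q\to Q''$ of perfect complexes with $Q'$ of Tor-amplitude $\leq0$ and $Q''$ $1$-connective. So the connective complexes and those of Tor-amplitude $\leq 0$ form a bounded heart structure in the sense of \cite{Sa}. Its heart is the exact category of vector bundles. By Saunier's theorem of the heart \cite{Sa}, the inclusion of such a heart induces an equivalence of $K$-theory spaces.

For regular $X$, parts (iii) and (iv) are Thomason's localization, homotopy and duality theorems \cite{Th}; see also \cite{Kh2}. If the cohomological dimension is finite, perfect complexes are compact. Lemma~\ref{Resolution} shows that the $W(-m)$ generate the quasi-coherent complexes and that $Z$ is the zero set of a section of a vector bundle. Tensoring the generators with its Koszul complex gives compact generators for the complexes supported on $Z$. Now (iii) follows from the Thomason--Neeman localization theorem \cite{TT,Ne}, since complexes supported on $Z$ do not change in an \'etale neighbourhood of $Z$.
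\end{proof}

\subsection{Thom classes and cobordism}

Fix an essentially small full subcategory $\mathcal C$ of $G$-schemes which contains $\Spec(k)$ and, together with $X$, every $G$-scheme smooth over $X$. A \emph{space} is a presheaf of spaces on $\mathcal C$. We regard pointed spaces as presheaves of spectra by means of $\Sigma^\infty_{S^1}$. A presheaf of spectra is \emph{finite} if it lies in the stable subcategory generated by the $Y_+$ with $Y\in\mathcal C$. For presheaves of spectra $h$ and $C$ put $h^i(C)=\pi_{-i}\mathrm{map}(C,h)$. Put $h^*(A)=h^*(A_+)$ and $h^*(X,U)=h^*(X/U)$.

Let $\mathcal V$ be the space of pairs $(V,s)$ of a vector bundle and a section. It is a commutative monoid under direct sum. The pairs with nowhere vanishing section form an ideal $\mathcal V^\circ$, which is objectwise a union of components. Hence
\[
T=\mathcal V/\mathcal V^\circ
\]
is a commutative algebra. It is the Morel--Voevodsky Thom space of the universal bundle on $\Vect$.

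A pair $(V,s)$ on a space $A$ defines a class $e(V,s)\in T^0(A/A_s)$, where $A_s$ is the locus on which $s$ does not vanish. These classes are multiplicative under direct sums. The \emph{Euler class} is $e(V)=e(V,0)$. Put $\bar V=\Pro(V\oplus\OO)$ and $\Th_A(V)=\bar V/\Pro(V)$, and consider the maps
\begin{equation}\label{eq:thom}
\Th_A(V)\longrightarrow\bar V/(\bar V\minus0)\longleftarrow V/(V\minus0).
\end{equation}
The second is a Zariski equivalence. The canonical section of $V(1)$ on $\bar V$ vanishes exactly along the zero section, so it defines a class on the middle term. On the right this class restricts to that of the tautological section of $V$. Its restriction to the left is the \emph{Thom class} $t_V$.

\begin{definition}\label{DefD}
Let $E$ be a commutative $T$-algebra in presheaves of spectra. Let $\DD(E)$ be the category of $E$-modules $h$ such that
\begin{itemize}
\item[(i)] $h(\emptyset)=0$, and $h$ takes Nisnevich squares to cartesian squares;
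\item[(ii)] $h$ takes the blow-up square of $Z\subset Y$ to a cartesian square whenever $Z$ and $Y$ are smooth over an object of $\mathcal C$;
\item[(iii)] $t_V\colon h^*(Y)\to h^*(\Th_Y(V))$ is bijective for all $Y\in\mathcal C$ and all $V$.
\end{itemize}
\end{definition}

Each condition expresses locality for a map $\alpha_X$ built by finite colimits from schemes smooth over some $X\in\mathcal C$. These maps are stable under base change. For a space $A\to X$, the base change $\alpha_A$ is the colimit of the $\alpha_{X'}$ over all $X'\to A$. Taking $A=X\times Y$ shows that $\DD(E)$ is a symmetric monoidal localization of the category of $E$-modules. It is closed under colimits. We write $C_E$ for the image of a presheaf of spectra $C$ in $\DD(E)$, and $[A]=(A_+)_E$. The objects $[Y]$ are compact generators, and $\one=[\Spec(k)]$ is the unit. The Thom class gives an equivalence $\Th_A(V)_E\simeq[A]$ over every space $A$.

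The Koszul complex of $(V,s)$ is the structure sheaf of the derived zero locus of $s$. It is therefore symmetric monoidal in $(V,s)$, and it vanishes on $\mathcal V^\circ$. As the map from the core of a stable category to its $K$-theory is multiplicative \cite{BGT}, we obtain a map of commutative algebras $T\to K$. It sends $e(L)$ to $1-[L^\vee]$ for a line bundle $L$.

\begin{definition}
Let $\MGL_G$ be the unit of $\DD(T)$ and $\KGL_G$ the unit of $\DD(K)$. Let $\varphi\colon\MGL_G\to\KGL_G$ be the induced map of commutative algebras. Put $\Lambda=\MGL_G^0(k)$.

The \emph{homotopy invariant variant} is obtained by adding invariance under torsors for vector bundles to Definition~\ref{DefD}.
\end{definition}

\begin{lemma}\label{Site}
The spectra $\MGL_G(X)$ and $\KGL_G(X)$ do not depend on $\mathcal C$. If $X$ is admissible, then $K(X)\simeq\KGL_G(X)$. In the homotopy invariant variant this equivalence holds for regular Noetherian $X$.
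\end{lemma}

\begin{proof}
The definitions make sense on the category $\Sm_X$ of $G$-schemes smooth over $X$. Restriction to $\Sm_X$ preserves colimits, tensor products and local objects. It takes a generating map $\alpha_{Y}$ to the colimit of the $\alpha_{Y'}$ over all $Y'\to Y$ with $Y'\in\Sm_X$. So it commutes with localization. Under the stated hypotheses $K$ is already local on $\Sm_X$ by Proposition~\ref{KFacts}. Condition (iii) holds because the Koszul class $\sum(-1)^i[\Lambda^iV^\vee(-i)]$ vanishes on $\Pro(V)$ and has an invertible leading coefficient as a polynomial in $[\OO(-1)]$.
\end{proof}

In particular $\KGL_G^0(k)=R(G)$. Unless a variant is specified, the arguments below apply to both.

\section{Oriented cohomology theories}

Let $E$ be a commutative $T$-algebra. Replacing $E$ by the unit of $\DD(E)$ does not change $\DD(E)$, and $E^*$ will denote the cohomology represented by this unit. The value of $a\in E^0(A)$ on $c\in\pi_0[A]=\Hom(\one,[A])$ is written $\langle a,c\rangle$. Let $\mathcal U$ be the filtered system of finite direct sums taken from a family in which each representation occurs infinitely often.

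\subsection{Deformations over the projective line}

The following replacement for homotopy invariance is due to Annala, Hoyois and Iwasa \cite[Thm.~4.1]{AHI}. We include a proof in our setting.

\begin{lemma}\label{Pone}
The points $0$ and $1$ define homotopic maps $\one\to[\Pro^1]$.
\end{lemma}

\begin{proof}
The blow-up of $\Pro^1\times\Pro^1$ at $(\infty,\infty)$ is also the blow-up of $\Pro^2$ at two points at infinity. This gives an equivalence $\Pro^2/\Pro^1\simeq(\Pro^1/\infty)^{\otimes2}$ in $\DD(E)$ which commutes with translations of the affine plane. The translation by $(1,0)$ is a commutator in $\ZZ^2\rtimes\mathrm{GL}_2(\ZZ)$. It therefore acts trivially on $\Pro^2/\Pro^1\simeq\one$, whose automorphism group is commutative. Hence the translation by $1$ acts trivially on $\Pro^1/\infty\simeq\one$. So the two points agree in both summands of $[\Pro^1]=\one\oplus\Pro^1/\infty$.
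\end{proof}

Write $V\sim V'$ for the equivalence relation on vector bundles generated by passing from a filtered bundle to its associated graded bundle.

\begin{lemma}\label{Deform}
\begin{itemize}
\item[(a)] The image of $e(V,s)$ in $E^0(A)$ is $e(V)$. Thus $e(V)=0$ if $V$ has a nowhere vanishing section.
\item[(b)] Direct sum and associated graded induce inverse equivalences between $[\Vect^n]$ and $[\Fil_n]$. If $V\sim V'$, then $V$ and $V'$ induce homotopic maps to $[\Vect]$.
\item[(c)] For the universal bundle on $\Vect$, both maps in \textup{(\ref{eq:thom})} become equivalences. Thus $T_E\simeq[\Vect]$.
\item[(d)] For every bundle $V$ on $Y\in\mathcal C$ there are $V'$ and $W$ with $V\oplus V'\sim W$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $x$ be the section of $\OO(1)$ on $\Pro^1$ which vanishes at $0$. In (a)--(c) we apply Lemma~\ref{Pone} to a family over $\Pro^1$.

For (a) take $(V(1),xs)$. For (b) take the Rees bundle $\sum_iV_i(1-i)$, formed with respect to $x$ and filtered by the partial sums. It is natural in the filtered bundle. Its fibre at $1$ is the given filtered bundle, and its fibre at $0$ is the associated graded one. In (c), the space $\bar V\minus0$ classifies triples $(V,L\subset V,\lambda\colon L\to\OO)$, and $\Pro(V)$ is the locus $\lambda=0$. The family $(V(-1),L(-1),x\lambda)$ deforms the first onto the second.

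For (d), Lemma~\ref{Resolution} makes $V$ a quotient of some $W_1(-m)$. This is a subbundle of $W_1\otimes W_0^{\otimes m}$.
\end{proof}

\subsection{Comparison with known spectra}

The next proposition identifies $\MGL_G$ in the cases studied earlier. The proof of the main result does not use it.

\begin{proposition}\label{Comparison}
\begin{itemize}
\item[(a)] Let $G$ be linearly reductive and $X$ classical of finite type. The homotopy invariant variant of $\MGL_G$ is represented in Hoyois's category $\mathrm{SH}^G(X)$ by $\colim_{W\in\mathcal U}\Sigma^{-W}\bigvee_n\Th(\mathcal T_n)$, where $\mathcal T_n$ is the tautological bundle on $\mathrm{Gr}_n(\mathcal U)$. For trivial $G$ this is $\bigvee_q\Sigma^{2q,q}\MGL$, with Voevodsky's $\MGL$.
\item[(b)] For trivial $G$, the variant without homotopy invariance is represented by $\bigvee_q\Sigma^{2q,q}\MGL$, with $\MGL$ the spectrum of \cite{AHI} in the Nisnevich version $\mathrm{MS}_X$ of their category \cite{AHI2}.
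\end{itemize}
\end{proposition}

Thus our grading is the grading $\MGL^i=\bigoplus_{p-2q=i}\MGL^{p,q}$ of \cite{PPR}.

\begin{proof}
(a) Inverting the map $t_W$ makes the object $\Th(W)$ invertible. The category $\mathrm{SH}^G(X)$ arises by inverting these objects, and it has blow-up excision \cite{Ho1}. So imposing the Thom condition for representations only yields the modules in $\mathrm{SH}^G(X)$ over $\colim_W\Sigma^{-W}T$. The other Thom conditions can be checked on affine $G$-schemes, where every bundle is a summand of a representation. They follow because, if a tensor product of two maps to the unit is invertible, so are both maps. Over an affine $G$-scheme the space of embeddings of a bundle into $\mathcal U$ is $\mathbf A^1$-contractible; compare \cite[\S2]{Ho2}. Hence $T\simeq\bigvee_n\Th(\mathcal T_n)$.

(b) Likewise, the Thom condition for $V=\OO$ yields the modules in $\mathrm{MS}_X$ over $T[t_\OO^{-1}]$. The grading by rank splits this ring as $\bigvee_q\Sigma^{2q,q}M$. Euler classes of line bundles orient $M$. So its modules satisfy the projective bundle formula \cite{AI,AHI}, and this gives the other Thom conditions Zariski locally.

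The deformations of Lemma~\ref{Deform} are available in $\mathrm{MS}_X$ by \cite[Thm.~4.1]{AHI}. They identify $\mathcal V^\circ\to\mathcal V$ with the map $\Vect\to\Vect$ which adds $\OO$. The $\MGL$-homology of $\Vect$ is the polynomial algebra on the standard basis $\beta_0,\beta_1,\dots$ of the homology of $\Pic$ \cite[\S\S6--7]{AHI}. Passing to $T[t_\OO^{-1}]$ kills $\beta_0$ and inverts $\beta_1$. So $\MGL\otimes M$ is polynomial on the images of $\beta_2,\beta_3,\dots$ under the orientation. The same is true of $\MGL\otimes\MGL$. The oriented ring map $\MGL\to M$ of \cite[Thm.~7.5]{AHI} is thus an $\MGL$-equivalence between $\MGL$-modules, hence an equivalence.
\end{proof}

\subsection{Projective bundles}

On a projective bundle put $\xi=e(\OO(1))$. The blow-up of $\Pro(V\oplus V_1)$ along $\Pro(V)$ is $\Pro_{\Pro(V_1)}(V(1)\oplus\OO)$. Thus in $\DD(E)$
\begin{equation}\label{eq:blow}
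\Pro(V\oplus V_1)/\Pro(V)\simeq\Th_{\Pro(V_1)}(V(1)).
\end{equation}
The Thom class corresponds to the class of the canonical section of $V(1)$. We also note, using the right hand term of (\ref{eq:thom}), that
\begin{equation}\label{eq:restrict}
t_{V\oplus V'}|_{\Th(V)}=e(V')\,t_V .
\end{equation}

\begin{proposition}\label{Weak}
Let $V$ be a bundle of rank $r$ on $Y\in\mathcal C$, and put $R=E^0(Y)$. Suppose $V\oplus V'\sim D$, where $D=L_1\oplus\dots\oplus L_N$ is a sum of line bundles.
\begin{itemize}
\item[(a)] The $R$-module $E^0(\Pro(V))$ is projective of rank $r$. For all $h\in\DD(E)$ one has $h^*(\Pro(V))=h^*(Y)\otimes_RE^0(\Pro(V))$.
\item[(b)] If $D'\sim D$, there is a surjection of $R$-algebras $E^0(\Pro(D'))\to E^0(\Pro(V))$ preserving $\xi$.
\item[(c)] The trace of $\xi$ on $E^0(\Pro(D))$ is $\sum_ie(L_i^\vee)$.
\end{itemize}
\end{proposition}

\begin{proof}
We use the flag bases familiar from \cite{CGK}. Extend the sequence $L_j$ periodically. Put $D_j=L_1\oplus\dots\oplus L_j$ and $y_j=e(D_j(1))$. By (\ref{eq:blow}), the quotient $\Pro(D_{j+1})/\Pro(D_j)$ is a Thom space over $Y$ whose Thom class maps to $y_j$. By induction,
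\begin{equation}\label{eq:basis}
h^*(\Pro(D_j))=\bigoplus_{0\leq i<j}h^*(Y)\,y_i,
\end{equation}
and $y_i$ vanishes there for $i\geq j$. Hence $h^*(\Pro(D_\infty))=\prod_ih^*(Y)y_i$.

Put $\hat R=E^0(\Pro(D_\infty))$ and $g=y_N$, so that $gy_i=y_{i+N}$. For an $R$-module $H$ put $\hat H=\lim_mH\otimes_R\hat R/g^m=\prod_iHy_i$. This is an exact functor of $H$, and $g$ acts injectively on $\hat H$. By Lemma~\ref{Deform}(b), the element $f=e(V(1))$ divides $g$. So $f$ also acts injectively, and its cokernel is $H\otimes_R\hat R/f$. By the snake lemma $\hat R/f$ is flat over $R$. It is the cokernel of an endomorphism of the finite free module $\hat R/g$, so it is finitely generated projective.

The cofibre of $\Pro(D_\infty)\to\Pro(V\oplus D_\infty)$ is $\colim_m\Th_{\Pro(V)}(D^{\oplus m}(1))$. By (\ref{eq:restrict}) the transition maps act in cohomology as multiplication by $e(D(1))=e(V(1))e(V'(1))$. This is zero on $\Pro(V)$, so the cofibre vanishes. By (\ref{eq:blow}), the long exact sequence of the pair $(\Pro(V\oplus D_\infty),\Pro(V))$ now reads
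\[
\cdots\to\widehat{h^*(Y)}\xrightarrow{\ f\ }\widehat{h^*(Y)}\to h^*(\Pro(V))\to\cdots.
\]
Thus $h^*(\Pro(V))=h^*(Y)\otimes_R\hat R/f$, and $E^0(\Pro(V))=\hat R/f$ as algebras, compatibly with $\xi$. For $D'$ in place of $V$ we get $\hat R/g$, which proves (b).

If $f_1f_2$ divides $g$, the sequence $0\to\hat R/f_2\to\hat R/f_1f_2\to\hat R/f_1\to0$ is exact. So both the trace of $\xi$ and the rank $\rho(V)$ of $\hat R/f$ are additive in $V$. Since $\Pro(L)=Y$ for a line bundle, we get (c) and $\rho(L)=1$.

The function $\rho(V)$ on $\Spec(R)$ is compatible with base change in $Y$. We show $\rho(V)\leq r$ by induction on $r$. A prime at which $\rho(V)>0$ lifts to $E^0(\Pro(V))$. Over $\Pro(V)$ one has $V\sim\OO(-1)\oplus V/\OO(-1)$, so the rank at that prime is at most $1+(r-1)$. Finally $\rho(V)+\rho(V')=N$ forces $\rho(V)=r$.
\end{proof}

To descend from flag varieties we need fundamental classes. The construction below combines Voevodsky's use of the Segre embedding for the Pontryagin--Thom collapse (see \cite{Ho1}) with Tang's construction of Gysin maps \cite{Ta}; compare \cite{AHI2}. We write $\chi$ for the Euler characteristic with values in $R(G)$.

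\begin{proposition}\label{Fundamental}
Let $F\subset\Pro(W)$ be closed and smooth over $k$. There is a class $\mu_F\in\pi_0[F]$ in $\DD(T)$ such that $\varphi\langle a,\mu_F\rangle=\chi(F,\varphi(a))$ for all $a\in\MGL_G^0(F)$.
\end{proposition}

\begin{proof}
We may assume that $W$ has rank $n\geq2$. Put $V=W\otimes W^\vee$, $P=\Pro(V\oplus\OO)$ and $P_\infty=\Pro(V)$. Let $Z=F\times\Pro(W^\vee)$, with tautological line bundles $\ell\subset W$ and $\lambda\subset W^\vee$. Consider the closed embedding
\[
\iota\colon Z\to P,\qquad([w],[\theta])\mapsto[w\otimes\theta:\theta(w)],
\]
with normal bundle $N$. The divisor $Z_\infty=\iota^{-1}(P_\infty)$ is a $\Pro^{n-2}$-bundle over $F$. So $\iota$ is transversal to $P_\infty$.

On $Z_\infty$ the line $\lambda$ lies in $(W/\ell)^\vee$. The Euler class of $(W/\ell)^\vee\otimes\lambda^\vee$ therefore lifts to a class $y\in\MGL_G^0(Z/Z_\infty)$. Its image in $K^G_0(Z)$ is $\sum_{i<n}(-1)^i[\Lambda^i(W/\ell)\otimes\lambda^{i}]$. This has direct image $1$ on $F$, since $\OO(-i)$ is acyclic on $\Pro^{n-1}$ for $0<i<n$.

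Let $B$ be the blow-up of $P\times\Pro^1$ along $Z\times0$. Its fibre over $0$ is the union of $\mathrm{Bl}_ZP$ and $\bar N$, which meet in $\Pro(N)$. Blow-up excision gives $B/\bar N\simeq(P\times\Pro^1)/Z$ and $\mathrm{Bl}_ZP/\Pro(N)\simeq P/Z$. So there is a cofibre sequence
\[
\Th_Z(N)\to B/\mathrm{Bl}_ZP\to P_+\wedge(\Pro^1/0)
\]
in $\DD(T)$. By transversality the corresponding sequence for $Z_\infty\subset P_\infty$ maps to it. The quotient is a cofibre sequence
\[
\Theta\xrightarrow{\ i\ }Q\to(P/P_\infty)\wedge(\Pro^1/0),\qquad\Theta=\Th_Z(N)/\Th_{Z_\infty}(N).
\]
The fibre over $1$ gives a map $j\colon P/P_\infty\to Q$. Its composite with the second arrow is zero by Lemma~\ref{Pone}. Hence $j\simeq i\gamma$ for some $\gamma\colon P/P_\infty\to\Theta$ in $\DD(T)$. Let $\mu_F$ be the composite
\[
\one\simeq P/P_\infty\xrightarrow{\ \gamma\ }\Theta\xrightarrow{\ \cap\,yt_N\ }[F].
\]
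Then $\langle a,\mu_F\rangle\,t_V=\gamma^*(ayt_N)$.

Now apply the functor $\DD(T)\to\DD(K)$. All schemes involved are smooth, so Lemma~\ref{Site} lets us compute in $K$-theory. Put $z=\varphi(ay)$. The strict transform $Z\times\Pro^1\subset B$ misses $\mathrm{Bl}_ZP$. It is transversal to $\bar N$, to the fibre over $1$, and to the preimage of $P_\infty$. So the direct image of $z\times1$ is a class $\alpha\in K^0(Q)$, and base change gives $i^*\alpha=zt_N$ and $j^*\alpha=\iota_*z$. Therefore
\[
\varphi\langle a,\mu_F\rangle\,t_V=\gamma^*i^*\alpha=\iota_*z.
\]
In $K_0^G(P)$ the class $t_V$ is the structure sheaf of the origin. Taking Euler characteristics gives $\varphi\langle a,\mu_F\rangle=\chi(Z,z)=\chi(F,\varphi(a))$.
\end{proof}

Choose such classes once and for all. For $W\neq0$, with full flag variety $\mathrm{Fl}(W)$, define elements of $\Lambda$ by
\[
u_W=\langle1,\mu_{\mathrm{Fl}(W)}\rangle,\qquad
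d_W=\det\bigl(\langle(1-\xi)^i(1-e(\OO(-j))),\mu_{\Pro(W)}\rangle\bigr)_{0\leq i,j<\operatorname{rk}W}.
\]
Then $\varphi(u_W)=1$. Also $\varphi(d_W)=1$, since the matrix $\chi(\OO(j-i))$ is unitriangular. On $\Pic\times\Pic$ consider the class
\[
\delta(L,L')=e(L\otimes L')-e(L)-e(L')+e(L)e(L'),
\]
which measures the deviation from the multiplicative group law. One has $\varphi(\delta)=0$.

\begin{definition}\label{DefS}
Let $J\subset\Lambda$ be the ideal of the values $\langle\delta,c\rangle$, with $c\in\pi_0[\Pic\times\Pic]$ in $\DD(T)$. If $G$ is diagonalizable, put $S=1+J$. Otherwise let $S\subset\Lambda$ be the multiplicative set generated by all $u_W$ and $d_W$.
\end{definition}

In both cases $\varphi(S)=\{1\}$. So the next theorem applies to $E=K$ and to $E=\MGL_G[S^{-1}]$.

\begin{theorem}\label{PBF}
Suppose that $S$ becomes invertible in $E^0(k)$. For every bundle $V$ of rank $r$ on a space $A$, the classes $1,\xi,\dots,\xi^{r-1}$ define an equivalence $[\Pro(V)]\to[A]^{\oplus r}$.
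\end{theorem}

\begin{proof}
Passing to colimits, we may assume $A=Y\in\mathcal C$. Choose $V\oplus V'\sim W$. We first reduce to the case that $W\sim D$ on $Y$ with $D$ a sum of line bundles. This is automatic for diagonalizable $G$. Otherwise $\one$ is a retract of $[\mathrm{Fl}(W)]$, because $u_W$ is invertible. So our map is a retract of the corresponding map over $Y\times\mathrm{Fl}(W)$.

Next we show that $\xi$ generates $E^0(Y\times\Pro(W))$ as an algebra over $R=E^0(Y)$. If $G$ is not diagonalizable, let $N$ be the rank of $W$ and consider
\[
R^N\to E^0(Y\times\Pro(W))\to R^N.
\]
The first map is given by the $(1-\xi)^i$. The second is given by slant products with the classes $(1-e(\OO(-j)))\cap\mu_{\Pro(W)}$. The composite has determinant $d_W$, and the middle term is projective of rank $N$ by Proposition~\ref{Weak}. So the first map is bijective.

If $G$ is diagonalizable, write $W=\bigoplus L_i$ and $M=\MGL_G^0(\Pro(W))$. By (\ref{eq:basis}), $[\Pro(W)]$ is a finite sum of units in $\DD(T)$, and products of the $e(L_i(1))$ form a basis of $M$. The coordinates of $\delta(L_i,\OO(1))$ lie in $J$. Hence $M=\Lambda[\xi]+JM$. By Nakayama's lemma an element of $S$ annihilates $M/\Lambda[\xi]$. The claim follows, since $E^0(Y\times\Pro(W))$ has the same basis over $R$.

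By Proposition~\ref{Weak}(b), $\xi$ generates the algebra $E^0(\Pro(V))$, which is projective of rank $r$. By the Cayley--Hamilton theorem $1,\dots,\xi^{r-1}$ span it, so they form a basis. Proposition~\ref{Weak}(a) and the Yoneda lemma finish the proof.
\end{proof}

\subsection{The cellularity of $K$-theory}

In this subsection $S$ is assumed to be invertible in $E^0(k)$. The \emph{flat} objects of $\DD(E)$ form the smallest class which contains $\one$ and is closed under finite sums, retracts and filtered colimits. This class is closed under tensor products. For flat $h$ and finite $C$, the product map
\begin{equation}\label{eq:kunneth}
E^*(C)\otimes_{E^0(k)}h^0(k)\to h^*(C)
\end{equation}
is bijective, since both sides commute with these operations.

A \emph{tower} is an iterated projective bundle $\Pi$ over $\Spec(k)$. Products of towers are towers. By Theorem~\ref{PBF}, $[\Pi]$ is a finite sum of units.

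\begin{definition}
A space $A$ is \emph{cellular} if $[A]$ is flat and $\pi_0[A]$ is generated by the images of the groups $\pi_0[\Pi]$ under maps of spaces $\Pi\to A$ from towers.
\end{definition}

\begin{proposition}\label{CellVect}
The spaces $\Pic$, $\Vect$ and $T$ are cellular.
\end{proposition}

\begin{proof}
Let $\mathcal L$ be the universal line bundle. We claim that the inclusion
\[
j\colon\Pic\times\Pro(\mathcal U)\to\Pro(\mathcal L\oplus\mathcal U)
\]
becomes an equivalence. It suffices to check this after base change along each $L\colon Y\to\Pic$. The cofibre is then $\colim_W\Th_Y(W\otimes L^\vee)$ by (\ref{eq:blow}). It vanishes by (\ref{eq:restrict}), because $e(W\otimes L^\vee)=0$ when $W\sim L\oplus V'$.

The map $q\colon\Pro(\mathcal L\oplus\mathcal U)\to\Pic$ classifying $\OO(-1)$ has the section $\Pro(\mathcal L)$, and $qj$ factors through $\Pro(\mathcal U)$. So $[\Pro(\mathcal U)]\to[\Pic]$ has a section. This much holds for every $E$. It follows that $\Pic$ is cellular.

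By Theorem~\ref{PBF}, the projection from the space of completely flagged bundles of rank $n$ to $\Vect_n$ has a section in $\DD(E)$. By Lemma~\ref{Deform}(b), so does $\Pic^n\to\Vect_n$. Hence $\Vect$ is cellular.

Finally $T_E\simeq[\Vect]$ by Lemma~\ref{Deform}(c), and $\pi_0T_E$ is generated by classes from Thom spaces $\Th_\Pi(V)$. By Theorem~\ref{PBF} these classes lift to the towers $\Pro_\Pi(V\oplus\OO)$.
\end{proof}

Put $\K=\Omega^\infty K$, pointed by $0$. Direct sum makes $[\Vect]$ a commutative algebra, and each representation $W$ defines an element of $\pi_0[\Vect]$.

\begin{theorem}\label{CellK}
The algebra $[\K]$ is the localization of $[\Vect]$ at the representations. In particular $\K$ is cellular.
\end{theorem}

\begin{proof}
Call a map of spaces an $E$-equivalence if it becomes invertible in $\DD(E)$. Such maps are closed under finite products, colimits and retracts. The group completion of a commutative monoid $A$ is the cofibre of its diagonal, that is, the bar construction $|A\times A\times A^\bullet|$. Hence group completion preserves $E$-equivalences of commutative monoids.

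We first show that $\Vect^\gp\to\K$ is an $E$-equivalence. The monoid $|\Fil_\bullet|$ is objectwise connected, so it equals $|\Fil^\gp_\bullet|$. Let $F_n$ be the fibre of $d_0\colon\Fil^\gp_{n+1}\to\Fil^\gp_n$. The map $d_0$ is split by $s_0$, and $|\Fil_{\bullet+1}^\gp|$ is contractible. Realizing these fibre sequences of connective spectra gives $|F_\bullet|\simeq\Omega|\Fil_\bullet|\simeq\K$, by Proposition~\ref{KFacts}(ii). Here $F_0=\Vect^\gp$. The monoid map
\[
\Vect\times\Fil_n\to\Fil_{n+1},\qquad(V,V_\bullet)\mapsto(V\subset V\oplus V_1\subset\dots\subset V\oplus V_n)
\]
is an $E$-equivalence by Lemma~\ref{Deform}(b). Its group completion is the product of the degeneracy $F_0\to F_n$ with the identity of $\Fil_n^\gp$. So $F_0\to F_n$ is a retract of an $E$-equivalence for each $n$. Hence $F_0\to|F_\bullet|$ is an $E$-equivalence.

An algebra map $\rho\colon[\Vect]\to B$ in $\DD(E)$ extends to $[\Vect^\gp]$ if and only if all classes $\rho(V)\in B^0(Y)$ are units, and the extension is then unique. By Lemma~\ref{Deform}(b),(d), each $\rho(V)$ divides some $\rho(W)$. This proves the first assertion. The localization is a filtered colimit of copies of $[\Vect]$, which map to $[\K]$ by $V\mapsto[V]-[W]$. This proves the second.
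\end{proof}

Tensor product makes the pointed space $\K$ a commutative algebra, and the counit $\K\to K$ is an algebra map. The Thom class of $W$ in $K$-theory defines an element
\[
b_W\colon\one\simeq\Th(W)_E\to\K_E.
\]
Write $b$ for this element when $W$ is trivial of rank one. The next lemma takes care of negative $K$-groups. It rests on the idea of Bass delooping; compare \cite{AI}.

\begin{lemma}\label{Bass}
The map $\K_E[b^{-1}]\to K_E[b^{-1}]$ is an equivalence.
\end{lemma}

\begin{proof}
Put $\sigma=S^1\wedge\mathbb G_{m+}$. The Thom class $1-[\OO(-1)]$ on $\Pro^1$ vanishes on both standard affine lines. On their pushout along $\mathbb G_m$ it therefore factors through a pointed map $\beta\colon\sigma\to\K$. This pushout is equivalent to $\Pro^1$ in $\DD(E)$. So $b=\beta_*c$ for some $c\in\pi_0\sigma_E$.

Fix a compact object $P$ of $\DD(E)$ and put $H(C)=\Hom(P,C_E)$. This functor commutes with filtered colimits. The presheaf $K$ is a filtered colimit of finite ones, and $\K$ is a filtered colimit of finite pointed spaces. Any finite presheaf of spectra, and any map between two of them, comes from pointed spaces after enough suspensions. The same is then true after smashing with $\sigma^{\wedge n}$ for large $n$.

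Let $x\in H(K)$. Write $x=f_*y$ for a map $f\colon C\to K$ with $C$ finite. Then $b^nx=(\beta^nf)_*(c^n\otimes y)$. For large $n$ the source of $\beta^nf\colon\sigma^{\wedge n}\wedge C\to K$ is a suspension spectrum, so this map lifts to $\K$. Thus $b^nx$ comes from $H(\K)$.

Let $x\in H(\K)$ map to zero in $H(K)$. Write $x=f_*y$ for a map $f\colon A\to\K$ from a finite pointed space. The adjoint map $A\to K$ factors through some $p\colon A\to C$ with $C$ finite and $p_*y=0$. For large $n$ the map $\sigma^{\wedge n}\wedge p$ comes from a map $p'$ of pointed spaces. By adjunction $\beta^nf\colon\sigma^{\wedge n}\wedge A\to\K$ factors through $p'$. Hence $b^nx=0$.
\end{proof}

\subsection{The main result}

Let $E$ and $E'$ be commutative $T$-algebras. The $E\otimes E'$-modules which lie in both $\DD(E)$ and $\DD(E')$ again form a symmetric monoidal localization. Its unit $\Gamma(E,E')$ plays the role of the smash product of the two theories. We mark classes coming from $E'$ with a prime.

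\begin{lemma}\label{Smash}
$\Gamma(E,E')$ is the localization of the algebra $E'_E\in\DD(E)$ at the elements $b_W$ defined by $t'_W=b_Wt_W$.
\end{lemma}

\begin{proof}
Put $B=E'_E$. By Lemma~\ref{Deform}(c), $B^0(T)$ is free over $B^0(\Vect)$ on the universal class $e(V,s)$. So there is a class $V\mapsto b_V$ in $B^0(\Vect)$ with $e'(V,s)=b_Ve(V,s)$ for all $(V,s)$. In particular $t'_V=b_Vt_V$. Applying multiplicativity to the tautological section of $V\oplus V'$ in (\ref{eq:thom}) gives $b_{V\oplus V'}=b_Vb_{V'}$. By Lemma~\ref{Deform}(b),(d), each $b_V$ divides some $b_W$. A $B$-module in $\DD(E)$ lies in $\DD(E')$ if and only if all $b_V$ act bijectively, hence if and only if all $b_W$ do.
\end{proof}

Put $\Gamma=\Gamma(T,K)$. It is an algebra over $\MGL_G$ and over $\KGL_G$. The multiplication $T\otimes K\to K$ induces an algebra map $\varepsilon\colon\Gamma\to\KGL_G$. This restricts to $\varphi$ on $\MGL_G$ and to the identity on $\KGL_G$.

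\begin{theorem}\label{PreMain}
For every finite presheaf of spectra $C$, the map
\[
\bar\varphi\colon\MGL_G^*(C)\otimes_\Lambda R(G)\to\KGL_G^*(C)
\]
induced by $\varphi$ is an isomorphism.
\end{theorem}

\begin{proof}
By Lemma~\ref{Smash}, $\Gamma$ is a filtered colimit of copies of $T_K$. So it is flat in $\DD(K)$ by Proposition~\ref{CellVect}, and (\ref{eq:kunneth}) gives
\[
\KGL_G^*(C)\otimes_{R(G)}\Gamma^0(k)\cong\Gamma^*(C).
\]
Put $E=\MGL_G[S^{-1}]$. By Lemmas~\ref{Smash} and~\ref{Bass},
\begin{equation}\label{eq:gamma}
\Gamma[S^{-1}]\simeq K_E[\{b_W^{-1}\}]\simeq\K_E[\{b_W^{-1}\}].
\end{equation}
This is flat in $\DD(E)$ by Theorem~\ref{CellK}, so
\[
\MGL_G^*(C)\otimes_\Lambda\Gamma^0(k)[S^{-1}]\cong\Gamma^*(C)[S^{-1}].
\]
Extend scalars in both isomorphisms along $\varepsilon\colon\Gamma^0(k)\to R(G)$. Since $\varepsilon(S)=\{1\}$, we obtain
\[
\MGL_G^*(C)\otimes_\Lambda R(G)\xrightarrow{\ \cong\ }\Gamma^*(C)\otimes_{\Gamma^0(k)}R(G)\xleftarrow{\ \cong\ }\KGL_G^*(C).
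\]
The map induced by $\varepsilon$ is left inverse to the second arrow, hence is its inverse. Its composite with the first arrow is $\bar\varphi$.
\end{proof}

\begin{theorem}\label{Kernel}
The map $\varphi\colon\Lambda\to R(G)$ is surjective. Its kernel is generated by $J$ and the elements $s-1$ with $s\in S$.
\end{theorem}

\begin{proof}
Surjectivity follows from Proposition~\ref{Fundamental}, as $[W]=\chi(\Pro(W^\vee),\OO(1))$ and $[\OO(1)]=\varphi(1-e(\OO(-1)))$. It remains to show that the kernel maps to zero in $\bar\Lambda=(\Lambda/J)[S^{-1}]$. We work in $\DD(E)$ with $E=\MGL_G[S^{-1}]$. The following class is an equivariant form of the section used in \cite{CF,PPR}.

For a bundle $V$ let $\ch(V)$ be the trace of $1-\xi$ on the free module $E^0(\Pro(V))$. This defines a class $\ch\in E^0(\Vect)$. For a tower $\Pi$ one has $E^0(\Pi)/J=\Hom_\Lambda(\pi_0[\Pi],\bar\Lambda)$, and all classes $\delta(L,L')$ vanish in this ring. Pull-back to a flag bundle is injective on these rings. By Proposition~\ref{Weak}(c), $\ch(\bigoplus L_i)=\sum(1-e(L_i^\vee))$. The splitting principle now shows that
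\[
\ch\colon K_0^G(\Pi)\to E^0(\Pi)/J
\]
is a ring homomorphism, and that it takes the $K$-theoretic Euler class $e'(V)$ to $e(V)$.

Consider $\psi=\langle\ch,-\rangle\colon\pi_0[\Vect]\to\bar\Lambda$. Since $\Vect$ is cellular and $\ch$ is additive, $\psi$ is a derivation with respect to the augmentation. It therefore extends to the localization $\pi_0[\K]$ of Theorem~\ref{CellK}. Every $\alpha\in K_0^G(\Pi)$ has the form $[V]-[W]$, so
\begin{equation}\label{eq:psi}
\psi(\alpha_*c)=\langle\ch(\alpha),c\rangle\qquad\text{for }c\in\pi_0[\Pi].
\end{equation}
Since $\K$ is cellular and $\ch$ is multiplicative, $\psi$ induces a map of $\Lambda$-algebras $\pi_0\K_E\to\bar\Lambda$. Apply (\ref{eq:psi}) on $\Pro(W\oplus\OO)$, with $\alpha=e'(W(1))$ and $c$ a lift of the generator of $\pi_0\Th(W)_E$. This gives $\psi(b_W)=1$. By (\ref{eq:gamma}) we obtain a map of $\Lambda$-algebras $\psi\colon\Gamma^0(k)\to\bar\Lambda$.

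By (\ref{eq:psi}), the classes $e(V)$ and $e'(V)$ in $\Gamma^0(\Pi)$ have the same image in
\[
\Gamma^0(\Pi)\otimes_{\Gamma^0(k),\psi}\bar\Lambda=E^0(\Pi)/J.
\]
Let $c'$ be a class in $\pi_0[\Pi]$, now formed in $\DD(K)$. Evaluation on $c'$ is a $\Gamma^0(k)$-linear form on $\Gamma^0(\Pi)$. So the element $x=\langle e(V),c'\rangle$ satisfies
\[
\psi(x)=\psi\langle e'(V),c'\rangle=\psi(\varepsilon(x)),
\]
where $R(G)$ is regarded as a subring of $\Gamma^0(k)$. By Proposition~\ref{CellVect} and Lemma~\ref{Deform}(a), such elements generate the image of $\pi_0T_K$. As $\Gamma^0(k)$ is a localization of $\pi_0T_K$, the ring maps $\psi$ and $\psi\varepsilon$ agree. Restricting to $\Lambda$ shows that $\Lambda\to\bar\Lambda$ factors through $\varphi$.
\end{proof}

\begin{theorem}[Main Theorem]\label{Main}
Let $k$ be a field or $\ZZ$, and let $G$ be a flat affine group scheme of finite type over $k$. Let $X$ be an admissible $G$-scheme and $U=X\minus Z$ a quasi-compact invariant open subset.
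\begin{itemize}
\item The maps
\[
\bar\varphi\colon\MGL_G^*(X,U)\otimes_{\MGL_G^0(k)}R(G)\to K^G_{-*}(X\on Z)
\]
are isomorphisms, compatible with pull-backs, products and boundary maps. For regular Noetherian $X$ the target is the $K$-theory of equivariant coherent sheaves on $Z$, and the statement also holds for homotopy invariant cobordism.
\item The map $\varphi$ sends $e(L)$ to $1-[L^\vee]$. It identifies $R(G)$ with the quotient of $\MGL_G^0(k)$ by $J$ and the elements $u_W-1$ and $d_W-1$. For diagonalizable $G$ the ideal $J$ suffices. For trivial $G$ the source of $\bar\varphi$ is $\MGL^*(X,U)\otimes_{\mathbb L}\ZZ$, where the Lazard ring $\mathbb L$ acts on $\ZZ$ through the law $x+y-xy$.
\end{itemize}
\end{theorem}

\begin{proof}
For the first part apply Theorem~\ref{PreMain} to $C=X/U$, and use Lemma~\ref{Site} and Proposition~\ref{KFacts}(iii),(iv). The compatibilities hold because $\varphi$ is a map of presheaves of commutative algebras.

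The second part is Theorem~\ref{Kernel}, apart from the last sentence. Let $G$ be trivial. The map $[\Pro^\infty]\to[\Pic]$ has a section in $\DD(T)$, by the proof of Proposition~\ref{CellVect}. By (\ref{eq:basis}), $J$ is therefore generated by the coefficients of $F(x,y)-x-y+xy$, where $F$ is the formal group law of $\MGL$. Thus $\Lambda/J=\Lambda\otimes_{\mathbb L}\ZZ$.
\end{proof}

\begin{remark}
Let $X$ be a quasi-compact quasi-separated derived scheme with $G$-action, covered by invariant open subsets which are admissible $G$-schemes. The presheaf represented by $X$ is Zariski equivalent to a finite colimit of intersections of these subsets. So Theorem~\ref{Main} holds for $X$ too. For trivial $G$ this includes all quasi-compact quasi-separated derived schemes. With Proposition~\ref{Comparison} we recover the isomorphism of \cite{PPR} and the Nisnevich form of \cite[Thm.~8.11]{AHI}. We prove nothing about stacks which do not have the resolution property locally.
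\end{remark}

\begin{remark}
Theorem~\ref{PreMain} holds without admissibility, but the identification of its target with $K$-theory does not. Let $k$ be a field of characteristic $2$. Let $G=\mathrm{GL}_2\times\mathbb G_m$ act by conjugation and scaling on the cone $X$ of nilpotent $2\times2$ matrices, and put $U=X\minus0$. Complexes on $X$ and $U$ decompose by the weight of the centre of $\mathrm{GL}_2$.

On a representation of weight one, the root vectors $n_\pm$ satisfy $n_+^2=0$ and $n_+n_-+n_-n_+=1$. Such a representation is therefore free over $k[n_+]/(n_+^2)$. Because of the scaling action, every bundle on $X$ is filtered by representations. So, for any summand of the restriction to $U$ of a perfect complex on $X$, the weight one part of the fibre at the point $n_+$ is perfect over $k[n_+]/(n_+^2)$. In particular it has even rank. But the kernel of the universal matrix is a line bundle of weight one on $U$. Hence $K(X\on0)\to K(X)\to K(U)$ is not a fibre sequence, whereas the corresponding sequence for $\KGL_G$ is one.
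\end{remark}

\end{document}
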